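\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\overline\Gamma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Curvature measures with measurable densities]{Prescribed curvature measure problem in hyperbolic space with measurable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35B45, 53C42}

\begin{document}

\begin{abstract}
We study the problem of prescribing the $(n-k)$-th curvature measure, $1\le k<n$, of a star-shaped $k$-convex hypersurface in $\Hy^{n+1}$. Yang solved it for positive $C^2$ densities. For an arbitrary nonnegative density in $L^{1+1/n}$, we give a geometric condition on the zero set which is necessary and sufficient for the existence of a weak solution. It holds in particular when the density is positive almost everywhere. Weak solutions satisfy the curvature equation almost everywhere and are unique for a generic density. They can be discontinuous even for a $C^{k-2}$ density with a single zero.
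\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the prescribed curvature measure problem in $\Hy^{n+1}$ for densities that may be discontinuous, unbounded, and zero on large sets. We begin with the definition of curvature measures. Let $K\subset\Hy^{n+1}$ be a convex body and $\beta$ a Borel set. The points outside $K$ within distance $t$ of $K$, whose nearest point in $K$ belongs to $\beta$, fill the volume
\[
\sum_{k=0}^n\Phi_{n-k}(K,\beta)\int_0^t\sinh^k s\,\cosh^{n-k}s\,ds;
\]
see Kohlmann \cite{Ko}. The coefficient $\Phi_{n-k}$ is the $(n-k)$-th curvature measure. For a smooth boundary it equals $\sigma_k(\kappa)\,d\mu$, where $\sigma_k(\kappa)$ is the $k$-th elementary symmetric function of the principal curvatures and $d\mu$ is the area element.

This expression does not require convexity. Let $M$ be the radial graph of $\rho:S^n\to(0,\infty)$ about a point $o$. It is called $k$-convex if $\kappa$ lies everywhere in $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Its curvature measure, projected to $S^n$, equals $f\,d\theta$ exactly when
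\begin{equation}\label{eq}
\sigma_k(\kappa)\,\phi^{n-1}\sqrt{\phi^2+|\nabla\rho|^2}=f,\qquad \phi=\sinh\rho .
\end{equation}

For $k=n$ the problem is understood for general measures. It was solved by Alexandrov \cite{Al} in $\R^{n+1}$ and by Bertrand--Castillon \cite{BC} in $\Hy^{n+1}$. For $k<n$ and positive $C^2$ densities, the Euclidean problem was solved by Guan--Li--Li \cite{GLL}, after the work of Guan--Lin--Ma \cite{GLM} on convex solutions. The hyperbolic case is due to Yang.

\begin{theoremA}[\cite{Y}]
Let $n\ge2$, $1\le k\le n-1$, and let $f\in C^2(S^n)$ be positive. Then \eqref{eq} has a unique $k$-convex solution, which is of class $C^{3,\alpha}$.
\end{theoremA}

By Schauder theory this solution is smooth if $f$ is. Lu \cite{Lu} and Wang \cite{W} extended Yang's curvature estimate to related equations and to warped products. Estimates for general positive right hand sides were recently obtained in \cite{Yan,Y2}. In $\R^{n+1}$, Qiu--Suo \cite{QS} proved $C^{1,1}$ estimates for densities that may vanish. All these arguments differentiate the density. We consider the following question.

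\medskip
\noindent{\it Question:} For which measurable $f\ge0$ is $f\,d\theta$ the $(n-k)$-th curvature measure of a star-shaped $k$-convex set in $\Hy^{n+1}$?
\medskip

Throughout the paper $n\ge2$, $1\le k\le n-1$ and $q=1+\frac1n$. As is customary for equations with integrable data \cite{BG}, we define solutions by approximation.

\begin{definition}
A measurable function $\rho:S^n\to(0,\infty]$ is a \emph{weak solution} of \eqref{eq} if there are smooth $k$-convex radial graphs $\rho_j$ such that $\rho_j\to\rho$ almost everywhere and the densities of their curvature measures converge to $f$ in $L^q(S^n)$.
\end{definition}

The obstruction to solvability turns out to be Euclidean.

\begin{definition}
We say that $f$ satisfies $(H_k)$ if the following holds. Let $\Omega_1\subset\Omega_2\subset\cdots$ be domains in $\R^{n+1}$ enclosed by smooth $k$-convex radial graphs over $S^n$. If $\bigcup\Omega_i$ contains the ray $\R_+\theta$ for almost every $\theta$ with $f(\theta)>0$, then $\bigcup\Omega_i=\R^{n+1}$.
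\end{definition}

With convex domains in place of $k$-convex ones, this is the classical condition that $f\,d\theta$ is not concentrated on a closed hemisphere. Our main result is the following.

\begin{theorem}\label{T1}
Let $f\in L^q(S^n)$ and $f\ge0$. Equation \eqref{eq} has a weak solution if and only if $f$ satisfies $(H_k)$. In that case:
\begin{enumerate}
\item whenever smooth positive $f_j$ converge to $f$ in $L^q$, a subsequence of the corresponding solutions converges almost everywhere to a weak solution;
\item if $f\in L^{n/k}$, there is a weak solution with $\rho\le C(n,k,\|f\|_{L^{n/k}})$.
\end{enumerate}
There is $\eps_0(n)>0$ such that $(H_k)$ holds whenever $|\{f=0\}|<\eps_0(n)$.
\end{theorem}

The next theorem shows that no curvature is lost or gained in the approximation. In particular a weak solution determines its density. Let $u=\phi^2/\sqrt{\phi^2+|\nabla\rho|^2}$ denote the support function.

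\begin{theorem}\label{T2}
After modification on a null set, a weak solution is lower semicontinuous and has a positive lower bound. At almost every point it is finite and approximately twice differentiable, its principal curvatures lie in $\cG_k$, and \eqref{eq} holds.
\end{theorem}

\begin{theorem}\label{T3}
Let $\rho$ be a weak solution with density $f$, and let $\rho_0$ be a smooth $k$-convex solution with density $f_0$. If $f\le f_0$ then $\rho\le\rho_0$, and if $f\ge f_0$ then $\rho\ge\rho_0$, almost everywhere. The solution in Theorem A is the only weak solution for its density. For all $f$ in a dense $G_\delta$ subset of $\{f\in L^q:f\ge0\}$, there is exactly one weak solution up to null sets.
\end{theorem}

Discontinuous solutions cannot be avoided. For $k\ge4$ they occur even if one keeps the hypothesis $f\in C^2$ of Theorem A and allows a single zero.

\begin{theorem}\label{T4}
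Let $2\le k\le n-1$. There is a nonnegative $f\in C^{k-2}(S^n)$, vanishing at exactly one point, such that no weak solution agrees almost everywhere with a continuous function.
\end{theorem}

Thus the $C^1$ and $C^2$ estimates of \cite{Y} have no counterpart here. Our main tool is an integral comparison principle for the weighted measure $u\sigma_k\,d\mu$. It is modelled on those for Monge--Amp\`ere and Hessian measures \cite{BT,TW}, and on the potential theory for the measure $\sigma_k(\kappa)\,dx$ on Euclidean graphs of Dai--Trudinger--Wang \cite{DTW} and Dai--Wang--Zhou \cite{DWZ}. The chief difficulty in Theorem \ref{T2} is that the approximating hypersurfaces may carry thin spikes, so that local comparison gives only one inequality in \eqref{eq}. We obtain the other by removing the spikes with an inf-convolution and comparing total masses.

We do not know whether uniqueness holds for every $f$, or whether $L^q$ can be replaced by $L^1$. We do not claim that the exponent $n/k$ is optimal.

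Section 2 collects formulas and smoothing lemmas. Section 3 contains the integral estimates and a compactness result, and Section 4 the $C^0$ estimate. Theorem \ref{T2} is proved in Section 5, Theorems \ref{T1} and \ref{T3} in Section 6, and Theorem \ref{T4} in Section 7.

\section{Preliminaries}

For a symmetric bilinear form $B$, the expressions $\sigma_l(B)$ and $B\in\Gamma_k$ refer to its eigenvalues relative to a given inner product $g$. We use the following standard facts \cite{CNS}. The cone $\Gamma_k$ is open and convex. It is preserved by adding nonnegative forms, and this does not decrease $\sigma_k$. For $B\in\cG_k$ and $t>0$ we have $B+tg\in\Gamma_k$ and $\sigma_k(B+tg)\ge\sigma_k(B)+t^k$. The restriction of $B\in\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. For a covector $\xi\ne0$,
\begin{equation}\label{rank}
\sigma_l(B+t\,\xi\otimes\xi)=\sigma_l(B)+t\,|\xi|_g^2\,\sigma_{l-1}(B|_{\ker\xi}).
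\end{equation}

We use the variable $\gamma=\log\tanh(\rho/2)$, with $\gamma=0$ when $\rho=\infty$, and also refer to $\gamma$ as the solution. We regard $\phi=\sinh\rho$ and $\phi'=\cosh\rho$ as functions of $\gamma$. Then $d\phi/d\gamma=\phi\phi'$ and $d\phi'/d\gamma=\phi^2$. As $\gamma\to-\infty$ we have $\phi\sim2e^\gamma$ and $\phi'\to1$. Let $I$ and $\nabla$ be the metric and connection of $S^n\subset\R^{n+1}$. Unless indicated otherwise, integrals are taken over $S^n$ with respect to $d\theta$. Put
\begin{gather*}
\omega=\sqrt{1+|\nabla\gamma|^2},\qquad g=I+\nabla\gamma\otimes\nabla\gamma,\\
B[\gamma]=\phi'g-\nabla^2\gamma,\qquad B_0[\gamma]=g-\nabla^2\gamma .
\end{gather*}
The principal curvatures of $M$ are the eigenvalues of $B[\gamma]/(\phi\omega)$ relative to $g$. Also $u=\phi/\omega$ and $d\mu=\phi^n\omega\,d\theta$; see \cite[Section 3]{Y}. The principal curvatures of the Euclidean graph $\{e^{\gamma(\theta)}\theta\}$ are the eigenvalues of $B_0[\gamma]/(e^\gamma\omega)$. Define
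\[
\D[\gamma]=\phi^{n-k}\omega^{1-k}\sigma_k(B[\gamma]),\qquad J[\gamma]=u\,\D[\gamma].
\]
Equation \eqref{eq} reads $\D[\gamma]=f$. We call $\gamma$ \emph{admissible} if it is smooth and negative and $B[\gamma]\in\Gamma_k$.

Adding a positive constant to $\gamma$ adds a positive multiple of $g$ to $B[\gamma]$. It therefore preserves admissibility as long as the function stays negative. If $s\ge0$ and $\gamma+s<0$, then
\begin{align}
\D[\gamma+s]&\ge e^{(n-k)s}\,\D[\gamma]&&\text{if }B[\gamma]\in\cG_k,\label{shift}\\
\sigma_k(B[\gamma])&\ge\sigma_k(B_0[\gamma])+(\phi'-1)^k&&\text{if }B_0[\gamma]\in\cG_k.\label{gain}
\end{align}
Put $Z(p)=p/\sqrt{1+|p|^2}$. Since $\Gamma_k\subset\Gamma_1$, an admissible function satisfies
\begin{equation}\label{mean}
\dv Z(\nabla\gamma)=\omega^{-1}\tr_g\nabla^2\gamma\le n\phi'/\omega\le n\phi'.
\end{equation}
If $B_0[\gamma]\in\Gamma_k$, the same holds with $1$ in place of $\phi'$.

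The following formulas are known; see for instance \cite{HLW}.

\begin{lemma}\label{Lvar}
On a closed hypersurface, $l\int u\sigma_l\,d\mu=(n-l+1)\int\phi'\sigma_{l-1}\,d\mu$. For a compactly supported variation with outward normal speed $v$,
\[
\frac d{ds}\int u\sigma_k\,d\mu=(n-k+1)\int(\phi'\sigma_k+u\sigma_{k-1})\,v\,d\mu .
\]
\end{lemma}

\begin{proof}
Work in an orthonormal frame on $M$. The Newton tensors $T_{l-1}^{ij}=\partial\sigma_l/\partial h_{ij}$ are divergence free, and $(\phi')_{ij}=\phi'\delta_{ij}-uh_{ij}$. Hence $(n-l+1)\phi'\sigma_{l-1}-lu\sigma_l$ is a divergence. This gives the first formula and reduces the second to the variation of $\int\phi'\sigma_{k-1}d\mu$. With $T_{-1}=0$, a normal variation satisfies
\[
\partial_s\phi'=uv,\qquad \partial_s(\sigma_{k-1}d\mu)=\big(-T_{k-2}^{ij}v_{ij}+v\tr T_{k-2}+kv\sigma_k\big)d\mu .
\]
Two integrations by parts give $\frac d{ds}\int\phi'\sigma_{k-1}d\mu=k\int(\phi'\sigma_k+u\sigma_{k-1})v\,d\mu$.
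\end{proof}

Fix a smooth even function $\vartheta$ with $\vartheta(s)=|s|/2$ for $|s|\ge1$ and $\vartheta''>0$ on $(-1,1)$. The regularized minimum
\[
m_\eps(x_1,x_2)=\tfrac12(x_1+x_2)-\eps\,\vartheta\big((x_1-x_2)/\eps\big)
\]
is nondecreasing in each variable. It lies between $\min(x_1,x_2)-\eps$ and $\min(x_1,x_2)$, and equals the minimum when $|x_1-x_2|\ge\eps$.

\begin{lemma}\label{Lmin}
Let $\psi_1,\psi_2$ be admissible near a compact set $K$. For all small $\eps$ and all $s\ge0$, the function $\Psi_s=m_\eps(\psi_1+s,\psi_2)$ is admissible on $K$.
\end{lemma}

\begin{proof}
Let $\eta=\psi_2-\psi_1$ and $\xi=\nabla\eta$. Only the layer $|\eta-s|<\eps$ has to be checked. There $\nabla\Psi_s=\nabla\psi_1+a\xi$, where $a=\frac12+\vartheta'((s-\eta)/\eps)\in[0,1]$. Let $g_a$ be the corresponding inner product, so that $g_a=(1-a)g_0+ag_1-a(1-a)\xi\otimes\xi$. Then
\begin{equation}\label{layer}
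\begin{aligned}
B[\Psi_s]&=B^a+\eps^{-1}\vartheta''\,\xi\otimes\xi+O(\eps),\\
B^a&=(1-a)B[\psi_1+s]+aB[\psi_2]-a(1-a)\phi'(\psi_2)\,\xi\otimes\xi .
\end{aligned}
\end{equation}
Suppose that admissibility fails along a sequence $\eps\to0$. We may assume that the points and the values of $s$ and $a$ converge. If in the limit $a\in\{0,1\}$ or $\xi=0$, then the limit of $B^a$ lies in $\Gamma_k$ relative to $g_a$. This contradicts \eqref{layer}.

Otherwise $\eps^{-1}\vartheta''\to\infty$. On $\ker\xi$ all the $g_a$ coincide, so $B^a|_{\ker\xi}$ is a convex combination of two forms in $\Gamma_{k-1}$. By \eqref{rank} for $l=1,\dots,k$, the limit of $B^a+t\,\xi\otimes\xi$ lies in $\Gamma_k$ for some fixed $t$. This is again a contradiction.
\end{proof}

For a bounded lower semicontinuous $\gamma$ on $S^n$ and $t>0$, set
\[
\gamma^t(x)=\min_{y\in S^n}\Big\{\gamma(y)+\frac{|x-y|^2}{2t}\Big\}.
\]
This function is Lipschitz and semiconcave, and $\gamma^t\uparrow\gamma$ as $t\downarrow0$. A point $y$ is a minimizer for $x$ exactly when
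\begin{equation}\label{touch}
\gamma(z)\ge\gamma(y)+\langle a,z-y\rangle\quad\text{for all }z\in S^n
\end{equation}
with $a=x/t$. If $\gamma\in C^2$ and $\langle x,y\rangle\ge0$, it follows that
\[
x=X_t[\gamma](y):=t\nabla\gamma(y)+\sqrt{1-t^2|\nabla\gamma(y)|^2}\;y .
\]
If $\gamma$ is admissible, then at every minimizer
\begin{equation}\label{hess}
|\nabla\gamma|\le t^{-1},\qquad -t^{-1}I\le\nabla^2\gamma\le n\omega^2(\phi'+t^{-1})I .
\end{equation}
Here the upper bound follows from the lower bound and $\tr_g\nabla^2\gamma\le n\phi'$.

\begin{lemma}\label{Linf}
If $\gamma$ is admissible on $S^n$, then $\gamma^t$ is a uniform limit of admissible functions $\psi\le\gamma$ with $\nabla^2\psi\le\Lambda I$. The constant $\Lambda>0$ depends only on $n$, $t$ and an upper bound for $\phi'(\gamma)$.
\end{lemma}

\begin{proof}
With the operator norm, $\gamma^t$ is the minimum of the functions $\gamma\circ R+\|R-\mathrm{Id}\|^2/2t$ over $R\in SO(n+1)$. Take a fine finite net of rotations. Starting from $\gamma$, adjoin the corresponding functions one at a time by Lemma \ref{Lmin}, with very small values of $\eps$. The result $\psi\le\gamma$ is admissible and uniformly close to $\gamma^t$. At each $x$, the form $\nabla^2\psi$ is at most a convex combination of forms $\nabla^2(\gamma\circ R)$ with $R$ almost minimizing at $x$. By compactness, such points $Rx$ are close to points where \eqref{hess} holds.
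\end{proof}

Finally, $\gamma_j$ \emph{epi-converges} to $\gamma$ if $\liminf\gamma_j(\theta_j)\ge\gamma(\theta)$ whenever $\theta_j\to\theta$, and for each $\theta$ we have $\gamma_j(\theta_j)\to\gamma(\theta)$ along some such sequence. Every sequence has an epi-convergent subsequence, and the limit is lower semicontinuous, with possibly infinite values \cite[Chapter 7]{RW}. For uniformly bounded sequences, epi-convergence implies that $\gamma_j^t\to\gamma^t$ uniformly.

\section{Integral estimates and compactness}

We first prove the comparison principle.

\begin{proposition}\label{Pcomp}
Let $\psi_1,\psi_2$ be admissible on an open set $G\subset S^n$, and suppose that $\{\psi_1\le\psi_2\}$ is a compact subset of $G$. Then
\[
\int_{\{\psi_1<\psi_2\}}J[\psi_1]\le\int_{\{\psi_1<\psi_2\}}J[\psi_2].
\]
In particular, $\int J[\psi_1]\le\int J[\psi_2]$ if $G=S^n$ and $\psi_1\le\psi_2$.
\end{proposition}

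\begin{proof}
Use the notation of Lemma \ref{Lmin}. Fix $s>0$ and a small $\eps<s$. For $\tau\ge s$ the functions $\Psi_\tau$ are admissible and nondecreasing in $\tau$. They equal $\psi_2$ outside a fixed compact set, and everywhere for large $\tau$. Since $J\,d\theta=u\sigma_k\,d\mu$, Lemma \ref{Lvar} gives
\begin{equation}\label{mono}
\int_{\{\eta>s-\eps\}}J[\Psi_s]\le\int_{\{\eta>s-\eps\}}J[\psi_2].
\end{equation}
On $\{\eta>2s\}$ we have $J[\Psi_s]=J[\psi_1+s]\ge J[\psi_1]$. Now let $s\to0$. For the last statement, apply the first to $\psi_1$ and $\psi_2+\delta$, and let $\delta\downarrow0$.
\end{proof}

The layer discarded in this proof controls the gradient. Write $\Theta(\xi)=|\xi|^2/(1+|\xi|)$.

\begin{lemma}\label{Llayer}
Let $\psi_1,\psi_2$ be admissible on $S^n$, let $\eta=\psi_2-\psi_1$, and let $s\ge s_0>0$. Then
\[
\int_{\{\eta>s\}}\Theta(\nabla\eta)\le C\int(\eta-s)_+\,J[\psi_2],
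\]
where $C$ depends only on $n$, $k$, $s_0$ and $\|\psi_1\|_{C^1}$.
\end{lemma}

\begin{proof}
Fix a point where $\eta>s$ and $\xi=\nabla\eta\ne0$. As $\tau$ runs through $(\eta-\eps,\eta+\eps)$, the weight $a$ of $\Psi_\tau$ runs through $(0,1)$, and $da=\eps^{-1}\vartheta''d\tau$. Since $B[\psi_1+\tau]\ge B[\psi_1]+cg_0$, we have $\sigma_{k-1}(B^a|_{\ker\xi})\ge c(1-a)^{k-1}$. Put $\omega_a^2=1+|\nabla\psi_1+a\xi|^2$, so that $|\xi|_{g_a}\ge|\xi|/\omega_a$. By \eqref{rank} and \eqref{layer},
\[
\liminf_{\eps\to0}\int_{\eta-\eps}^{\eta+\eps}J[\Psi_\tau]\,d\tau\ge c|\xi|^2\int_0^1(1-a)^{k-1}\omega_a^{-k-2}\,da\ge c\,\Theta(\xi).
\]
The last step uses only the range $a\le1/(2+2|\xi|)$. Now write \eqref{mono} with $\tau$ in place of $s$, integrate over $\tau>s$, and apply Fatou's lemma.
\end{proof}

The next lemma is of De Giorgi type and uses only \eqref{mean}.

\begin{lemma}\label{LDG}
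Let $\gamma,\psi\in C^2(G)$ and $\eta=\psi-\gamma$. Suppose that $E=\{\eta>0\}$ is nonempty and relatively compact in $G$, and that $\dv Z(\nabla\gamma)$, $|\nabla\psi|$ and $|\nabla^2\psi|$ are at most $L$ on $E$. Then, with constants depending only on $n$ and $L$,
\[
\int_E\Theta(\nabla\eta)\le C\int_E\eta,\qquad |E|\ge c\min(1,\max\eta)^n .
\]
\end{lemma}

\begin{proof}
Integrating $DZ(p)\ge(1+|p|^2)^{-3/2}I$ along a segment gives
\begin{equation}\label{Z}
\langle Z(p)-Z(p'),p-p'\rangle\ge c(L)\,\Theta(p-p')\qquad\text{for }|p|\le L .
\end{equation}
Hence $c\int_E\Theta(\nabla\eta)\le\int_E\eta\,\dv(Z(\nabla\gamma)-Z(\nabla\psi))\le C\int_E\eta$.

For the second inequality we may assume $\max\eta\le1$, after lowering $\psi$, and $|E|\le|S^n|/2$. The first inequality for $\psi-s$ gives $\int_{\{\eta>s\}}|\nabla\eta|\le C|\{\eta>s\}|$. By the Sobolev and H\"older inequalities, $h(s)=\int_G(\eta-s)_+$ satisfies $h\le C(-h')^{1+1/n}$. Therefore $\max\eta\le Ch(0)^{1/(n+1)}\le C|E|^{1/n}$.
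\end{proof}

For a bounded lower semicontinuous $\gamma$, let $K_t$ be the closed set of points $y$ at which \eqref{touch} holds for some $|a|\le1/t$. Call $y$ \emph{regular} if $\gamma(y)<0$ and there is a smooth $Q$ with $Q(y)=\gamma(y)$ such that $\gamma\ge Q-o(|\theta-y|^2)$ near $y$, and $\gamma=Q+o(|\theta-y|^2)$ on a set of density one at $y$. At a regular point the approximate derivatives $\nabla\gamma$ and $\nabla^2\gamma$ are those of $Q$.

\begin{proposition}\label{Pcpt}
Let $\gamma_j$ be admissible on $S^n$, with $\gamma_j\ge-C_0$ and $\int\phi'(\gamma_j)\le C_0$. A subsequence epi-converges and converges almost everywhere to the same function $\gamma$. Moreover:
\begin{enumerate}
\item almost every point is regular and belongs to some $K_t$;
\item $\gamma$ agrees with a $C^2$ function outside a set of arbitrarily small measure;
\item along this subsequence, $\nabla\gamma_j\to\nabla\gamma$ in measure.
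\end{enumerate}
\end{proposition}

\begin{proof}
The function $\dv Z(\nabla\gamma_j)$ has integral zero, so it is bounded in $L^1$ by \eqref{mean}. Multiplying it by $\gamma_j$ and integrating gives $\int|\nabla\gamma_j|\le C$. The same argument applies to the functions of Lemma \ref{Linf}. Thus
\begin{equation}\label{BV}
\int\big(|\nabla\gamma_j^t|+\phi'(\gamma_j^t)\big)\le C\qquad\text{for all }j,t .
\end{equation}
Pass to a subsequence with an epi-limit $\gamma$ and an almost everywhere limit $\tilde\gamma$. Then $\gamma\le\tilde\gamma<0$ almost everywhere, the last inequality by Fatou's lemma.

We now slide paraboloids, as in \cite{S}. Let $N$ be a compact set of positive measure on which $\gamma_j\to\tilde\gamma$ uniformly. By \eqref{BV} there is $L$, independent of $j$ and $t$, such that $|\nabla\gamma_j^t|+\phi'(\gamma_j^t)\le L$ on a compact set $N'\subset N$ with $|N'|\ge|N|/2$. Let $Y$ be the compact set of minimizers for the points of $N'$. It lies within distance $\sqrt{2C_0t}$ of $N$.

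If $y$ is a minimizer for $x\in N'$, then $\gamma_j(y)\le\gamma_j^t(x)$ and $|\nabla\gamma_j(y)|=|\nabla\gamma_j^t(x)|$. For small $t$, \eqref{hess} shows that the Jacobian of $X_t[\gamma_j]$ is at most $C(L)$ on $Y$. The image of $Y$ covers $N'$, so $|Y|\ge c(L)|N|$. Fix $t$ so small that the $\sqrt{2C_0t}$-neighbourhood of $N$ has measure less than $|N|+c(L)|N|$. Then $Y$ meets $N$ for every $j$. Passing to the limit in \eqref{touch}, we find $y\in N$ and $|a|=1/t$ with
\[
\gamma(z)\ge\tilde\gamma(y)+\langle a,z-y\rangle\quad\text{for all }z .
\]
Hence $\gamma(y)=\tilde\gamma(y)$ and $y\in K_t$. By Egorov's theorem, every set of positive measure contains such a set $N$. So $\gamma=\tilde\gamma$ almost everywhere, and $\bigcup_tK_t$ has full measure.

The supremum of all the affine functions in \eqref{touch} with $|a|\le1/t$ is convex on $\R^{n+1}$. On $S^n$ it is a semiconvex minorant of $\gamma$ which equals $\gamma$ on $K_t$. Alexandrov's differentiability theorem and the $C^2$ Lusin property of convex functions \cite{A} give (1) and (2).

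For (3) we use the truncation argument of Boccardo--Murat \cite{BM}. Let $\psi\in C^2(S^n)$. Test $\dv(Z(\nabla\gamma_j)-Z(\nabla\psi))$ with $\gamma_j-\psi$ truncated at $\pm\eps$. By \eqref{Z},
\[
\int_{\{|\gamma_j-\psi|<\eps\}}\Theta(\nabla\gamma_j-\nabla\psi)\le C(\psi)\,\eps .
\]
So $\nabla\gamma_j\to\nabla\psi=\nabla\gamma$ in measure on $\{\gamma=\psi\}$. Now use (2).
\end{proof}

\section{$C^0$ estimate}

\begin{lemma}\label{Lup}
If $\gamma$ is admissible on $S^n$ and $f=\D[\gamma]$, then
\[
\binom nk\|\phi\|_{L^{n+1}}^n\le\|f\|_{L^q},\qquad \max\rho\le C(n,k,\|f\|_{L^{n/k}}).
\]
\end{lemma}

\begin{proof}
Since $\phi'\ge u$, the first formula of Lemma \ref{Lvar} for $l=1,\dots,k$ gives
\[
\binom nk\int\phi^{n+1}=\binom nk\int_Mu\,d\mu\le\int_Mu\sigma_k\,d\mu\le\|\phi\|_{L^{n+1}}\|f\|_{L^q}.
\]

Suppose $R=\max\rho\ge2$ is attained at $P_0\in M$. Let $P$ be the point of the segment $oP_0$ at distance $1$ from $P_0$. Use the Klein model centred at $P$, with $P_0=(\tanh1)e_0$ and $|e_0|=1$. On the half-space $\Pi=\{\langle\cdot,e_0\rangle\ge0\}$, the law of cosines gives $\cosh\rho\ge\cosh(R-1)\cosh d(\cdot,P)$. So on $M\cap\Pi$ we have $\rho\ge R-1$ and $d(\cdot,P)\le2$.

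For each unit vector $e$ with $|e-e_0|<1/4$, the maximum of $\langle\cdot,e\rangle$ on $M$ is attained on the part $M_+$ of $M\cap\Pi$ where all $\kappa_i\ge0$. On $\{d(\cdot,P)\le2\}$ the Euclidean and hyperbolic metrics are comparable, and the two second fundamental forms are proportional with a factor bounded above and below. The area formula for the Euclidean Gauss map and Maclaurin's inequality give
\[
c\le\int_{M_+}\sigma_n\,d\mu\le\int_{M_+}\sigma_k^{n/k}d\mu\le(\sinh(R-1))^{-n(n-k)/k}\int f^{n/k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Plow}
Suppose $f$ satisfies $(H_k)$. If $\gamma_j$ are admissible on $S^n$ and $f_j=\D[\gamma_j]\to f$ in $L^1$, then the $\gamma_j$ are uniformly bounded below.
\end{proposition}

\begin{proof}
Suppose $c_j=\min\gamma_j\to-\infty$ along a subsequence. We may assume that $v_j=\gamma_j-c_j$ epi-converges to $w:S^n\to[0,\infty]$. Then $\min w=0$.

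\emph{Step 1: $w=\infty$ almost everywhere on $\{f>0\}$.} Fix $A>0$. Proposition \ref{Pcomp} for $\gamma_j$ and the constant $c_j+A$ gives
\[
e^{c_j}\int_{\{v_j<A\}}f_j/\omega_j\le\int_{\{v_j<A\}}J[\gamma_j]\le C_A\,e^{(n+1-k)c_j}.
\]
Lemma \ref{LDG} gives $\int_{\{v_j<A\}}\omega_j\le C_A$. Since $k<n$, the Cauchy--Schwarz inequality shows that $\int_{\{v_j<A\}}\sqrt{f_j}\to0$.

Put $\tilde v_j=m_{\eps_j}(v_j,A)$, with $\eps_j\to0$ so small that $\tilde v_j+c_j$ is admissible. Proposition \ref{Pcpt} applies to $\tilde v_j-A-1$. So a subsequence of $\tilde v_j$ converges almost everywhere to the epi-limit $\min(w,A)$. By Fatou's lemma, $f=0$ almost everywhere on $\{w<A\}$.

\emph{Step 2: $(\min(w,A))^t$ is a uniform limit of smooth functions with $B_0\in\Gamma_k$.} Lemma \ref{Linf} gives smooth $\psi_j\to(\min(w,A))^t$ uniformly, with $\psi_j+c_j$ admissible and $\nabla^2\psi_j\le\Lambda I$. Let $\lambda$ be the ordered eigenvalues of $B_0[\psi_j]$. Since $\phi'(\psi_j+c_j)\to1$, we have $\lambda+\delta_j(1,\dots,1)\in\Gamma_k$ for constants $\delta_j\to0$. For small $\delta>0$ put
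\[
\beta=\delta e^{2\Lambda\psi_j},\qquad\tilde\psi=\psi_j-\frac\beta{2\Lambda},\qquad p=\nabla\psi_j .
\]
The inner products $g$ of $\psi_j$ and $\tilde g$ of $\tilde\psi$ satisfy $0\le g-\tilde g\le2\beta\,p\otimes p$. With $S=\Lambda g-\nabla^2\psi_j\ge0$, we obtain
\begin{align*}
B_0[\tilde\psi]&=\tilde g+(1-\beta)(S-\Lambda g)+2\Lambda\beta\,p\otimes p\\
&\ge(1-\beta)S+\big(1-(1-\beta)\Lambda\big)\tilde g .
\end{align*}
By the min-max principle, the eigenvalues of $S$ relative to $\tilde g$ are at least those relative to $g$, namely $\lambda_i+\Lambda-1$. Hence the eigenvalues of $B_0[\tilde\psi]$ are at least $(1-\beta)\lambda_i+\beta$. They lie in $\Gamma_k$ for fixed $\delta$ and large $j$. This proves the step.

Now choose smooth $w_i$ with $B_0[w_i]\in\Gamma_k$, within $2^{-i-2}$ of $(\min(w,i))^{t_i}-2^{-i}$, where $t_i=1/i$. Then $w_i\uparrow w$. By Step 1 and $\min w=0$, the domains $\{r\theta:0\le r<e^{w_i(\theta)}\}$ violate $(H_k)$.
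\end{proof}

\section{The equation almost everywhere}

Let $\gamma$ be a weak solution with approximating sequence $\gamma_j$. By Lemma \ref{Lup}, $\phi(\gamma_j)$ is bounded in $L^{n+1}$. If $\min\gamma_j\le-2$, Lemma \ref{LDG} gives $|\{\gamma_j<\min\gamma_j+1\}|\ge c(n)$. As $\gamma>-\infty$, the $\gamma_j$ are therefore uniformly bounded below. From now on we pass to the subsequence and the representative given by Proposition \ref{Pcpt}. The support functions converge in measure and are bounded in $L^{n+1}$, the dual of $L^q$. Hence
\begin{equation}\label{flux}
J[\gamma_j]\to uf\quad\text{in }L^1,\qquad\text{where }u=\phi(\gamma)/\omega>0\text{ almost everywhere}.
\end{equation}

\begin{lemma}\label{Lsub}
Let $\psi$ be $C^2$ near $y$, with $\psi(y)=\gamma(y)<0$ and $\psi\le\gamma+o(|\theta-y|^2)$. Then $B[\psi](y)\in\cG_k$. Moreover $\D[\psi](y)\ge\beta$ in each of the following cases:
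\begin{enumerate}
\item $f\ge\beta$ almost everywhere near $y$;
\item $y$ is regular, $\psi=Q$, and $\{f\ge\beta\}$ has density one at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the $2$-jet of $\psi$ matters, so we take $\psi$ smooth. Put $\psi_\delta=\psi-\delta|\theta-y|^2$. Then $\gamma-\psi_\delta$ has a strict local minimum at $y$. By epi-convergence, $\gamma_j-\psi_\delta$ has local minima at points $y_j\to y$ with $\gamma_j(y_j)\to\gamma(y)$. So $B[\psi_\delta](y)\in\cG_k$ for all $\delta>0$, and the first claim follows.

Consequently, for fixed $\delta$, the function $\psi_\delta+s$ is admissible on a small ball $G$ about $y$ for all small $s\ge0$. The sets $E_s=G\cap\{\gamma<\psi_\delta+s\}$ shrink to $y$ as $s\downarrow0$. For small $s$ and large $j$, the set $G\cap\{\gamma_j\le\psi_\delta+s\}$ is compact. Apply Proposition \ref{Pcomp} and Lemma \ref{LDG} to $\gamma_j$ and $\psi_\delta+s$, and let $j\to\infty$. For all but countably many small $s$, we get $|E_s|\ge cs^n>0$ and
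\[
\int_{E_s}uf\le\int_{E_s}J[\psi_\delta+s],\qquad\int_{E_s}\Theta(\nabla\gamma-\nabla\psi_\delta)\le Cs\,|E_s| .
\]
Let $u_0$ be the support function of $\psi$ at $y$. By the second inequality, the mean of $|u-u_0|$ over $E_s$ tends to $0$.

The proportion of $E_s$ on which $f\ge\beta$ tends to $1$. This is clear in case (1). In case (2), $E_s$ lies in the ball of radius $\sqrt{2s/\delta}$ about $y$, and fills a proportion tending to $1$ of the ball of radius $\sqrt{s/(2\delta)}$. Dividing the first inequality by $|E_s|$, we conclude that $u_0\beta\le u_0\D[\psi_\delta](y)$. Finally let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{Pcpt} and Lemma \ref{Lsub} with rational $\beta$, we have $B[\gamma]\in\cG_k$ and $J[\gamma]\ge uf$ almost everywhere. It remains to prove
\begin{equation}\label{total}
\int J[\gamma]\le\int uf .
\end{equation}

\emph{Step 1.} Fix $t>0$. By Lemma \ref{Linf} there are admissible $\psi_j\le\gamma_j$ converging uniformly to $\gamma^t$. By Proposition \ref{Pcomp} and \eqref{flux}, a subsequence of $J[\psi_j]\,d\theta$ converges weakly to a measure $\nu$ of mass at most $\int uf$.

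Let $F_t$ be the set where $\gamma^t$ is negative and has a second order Taylor expansion with $B[\gamma^t]\in\Gamma_k$. Take $x\in F_t$ and a smooth $Q$ with the same expansion at $x$. Write $U_r=\{|\theta-x|<r\}$. Fix a small $\delta>0$. For small $r$, the function $\psi=Q+\delta(|\theta-x|^2-r^2)$ is admissible on $U_{2r}$. By uniform convergence, for large $j$ we have $\psi<\psi_j$ on $U_{(1-\delta)r}$ and $\psi>\psi_j$ on $U_{2r}\setminus U_{(1+\delta)r}$. Proposition \ref{Pcomp} gives
\[
\int_{U_{(1-\delta)r}}J[\psi]\le\nu\big(\overline U_{(1+\delta)r}\big).
\]
Let $r\to0$ and then $\delta\to0$. We see that the lower density of $\nu$ at $x$ is at least $J[\gamma^t](x)$. Therefore
\begin{equation}\label{totalt}
\int_{F_t}J[\gamma^t]\le\int uf .
\end{equation}

\emph{Step 2.} Let $\psi\in C^2(S^n)$. Let $N\subset K_s$ be a compact set of regular points at which $\gamma$ and $\psi$ have the same $2$-jet and $B[\gamma]\in\Gamma_k$. By Proposition \ref{Pcpt}, such sets fill $\{J[\gamma]>0\}$ up to arbitrarily small measure.

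For small $t$, the map $X_t=X_t[\psi]$ is a $C^1$ diffeomorphism of $S^n$, and it tends to the identity in $C^1$. Each $y$ is the minimizer for $X_t(y)$ in the definition of $\psi^t$, and
\[
\nabla\psi^t(X_t(y))=\sqrt{1-t^2|\nabla\psi(y)|^2}\;\nabla\psi(y)-t|\nabla\psi(y)|^2\,y .
\]
Hence $\psi^t\to\psi$ in $C^2$.

For $y\in N$, \eqref{touch} holds for $\gamma$ with $a=\nabla\psi(y)+\alpha y$ and $|a|\le1/s$. It remains true if $\alpha$ is increased, so it holds with $a=X_t(y)/t$ when $t\le s$. Thus $\gamma^t=\psi^t$ on $X_t(N)$, and their $2$-jets agree almost everywhere there. By \eqref{totalt},
\[
\int_NJ[\gamma]=\lim_{t\to0}\int_{X_t(N)}J[\psi^t]\le\int uf .
\]
This proves \eqref{total}.
\end{proof}

\section{Existence and uniqueness of weak solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $(H_k)$. Take smooth positive $f_j\to f$ in $L^q$, and let $\gamma_j$ be the solutions given by Theorem A. By Lemma \ref{Lup} and Proposition \ref{Plow}, Proposition \ref{Pcpt} applies and yields a weak solution. This proves existence and (1). Since $n/k>q$, assertion (2) follows from Lemma \ref{Lup} on taking $f_j\to f$ in $L^{n/k}$.

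Now suppose $(H_k)$ fails. Then there are smooth $w_i\uparrow w$ with $B_0[w_i]\in\Gamma_k$, such that $w\not\equiv\infty$ and $w=\infty$ almost everywhere on $\{f>0\}$. The sets $\{w_i\le\min w+1\}$ decrease to $E=\{w\le\min w+1\}$. Lemma \ref{LDG}, with constant $\psi$, gives
\[
|E|\ge\eps_0(n),\qquad\sup_i\int_E|\nabla w_i|<\infty .
\]
As $f=0$ almost everywhere on $E$, this proves the last assertion of the theorem.

Suppose that a weak solution nevertheless exists, with $\gamma_j\ge-C_0$ as in Section 5. Subtract a constant from all the $w_i$ so that $\min w+1<-C_0$. Each $w_i$ is admissible on $\{w_i<0\}$, and $E\subset\{w_i<\gamma_j\}$. By Proposition \ref{Pcomp} and \eqref{flux},
\[
\int_EJ[w_i]\le\int_{\{w_i<0\}}uf .
\]
The right hand side tends to $0$, because $f=0$ almost everywhere on $\{w\le0\}$. On the other hand, \eqref{gain} and $w_i\ge\min w_1$ give $J[w_i]\ge c(1+|\nabla w_i|)^{-k}$ on $E$. By Jensen's inequality, the left hand side stays bounded away from $0$. This contradiction proves necessity.
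\end{proof}

We record two pointwise principles for a function $\psi\in C^2(G)$.
\begin{enumerate}
\item[(P1)] Let $\gamma$ be a weak solution. Suppose $f\ge f_0$ with $f_0$ continuous, $\psi<0$, and $\D[\psi]<f_0$. Then $\psi-\gamma$ has no positive maximum in $G$.
\item[(P2)] Let $\gamma$ be a classical $k$-convex solution. Suppose $B[\psi]\in\cG_k$ and $\D[\psi]\ge\D[\gamma]$ on $\{\psi<0\}$. Then $\gamma-\psi$ has no positive maximum in $G$.
\end{enumerate}
To see this, shift $\psi$ until it touches $\gamma$ at the maximum point. Then apply \eqref{shift}, together with Lemma \ref{Lsub}(1) for (P1) and with ellipticity for (P2).

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\gamma$ and $\psi$ correspond to $\rho$ and $\rho_0$. Suppose $f\ge f_0$ and $\psi-\gamma$ has a maximum $m>0$ at $y$. Lemma \ref{Lsub}(1) and \eqref{shift} give $f_0(y)\ge e^m\D[\psi-m](y)\ge e^mf_0(y)$. This is impossible, so $\gamma\ge\psi$.

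Now suppose $f\le f_0$. We first show that $\phi=\phi(\gamma)$ is essentially bounded. Compare constants with $\gamma_j$ by Proposition \ref{Pcomp} and use \eqref{flux}. For almost every $\tau>0$ this gives
\[
\tau^{n+1}|\{\phi>\tau\}|\le C\int_{\{\phi>\tau\}}\phi .
\]
So $h(\tau)=\int(\phi-\tau)_+$ satisfies $-h'\le C\tau^{-n-1}h$ for large $\tau$. Since $h\to0$ and $\tau^{-n-1}$ is integrable at infinity, $h$ vanishes for large $\tau$.

Let $\eta=\gamma-\psi$ and assume $m=\operatorname{ess\,sup}\eta>0$. Put $E_s=\{\eta>s\}$. Apply Proposition \ref{Pcomp} to $\psi+s$ and $\gamma_j$, apply Lemma \ref{Llayer} to $\psi$ and $\gamma_j$, and let $j\to\infty$. For almost every $s\in(m/2,m)$ we obtain
\[
\int_{E_s}J[\psi+s]\le\int_{E_s}uf_0,\qquad\int_{E_s}\Theta(\nabla\eta)\le C(m-s)|E_s| .
\]
Let $u_s\ge c$ be the support function of $\psi+s$. On $E_s$ we have $0<\gamma-(\psi+s)\le m-s$. So by the second inequality, the mean of $|u-u_s|$ over $E_s$ tends to $0$ as $s\uparrow m$. But $J[\psi+s]\ge e^{m/2}u_sf_0$ by \eqref{shift}. This contradicts the first inequality, so $\gamma\le\psi$.

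Next let $f\in C^2$ be positive, and let $\gamma_*$ be the solution in Theorem A. Smoothing in $C^2$ shows that it is a weak solution. Choose smooth $f_\pm$ with $e^{-\delta}f\le f_-\le f\le f_+\le e^\delta f$, and let $\gamma_\pm$ be their solutions. Every weak solution lies between $\gamma_-$ and $\gamma_+$. By (P2) and \eqref{shift}, $\gamma_+\le\gamma_-+2\delta$. Hence $\gamma_*$ is the only weak solution.

Finally, fix $\eps>0$ and a smooth positive $f_0$ with solution $\gamma_0$. By Theorem \ref{T1}(1) and the uniqueness just proved, there is $\delta>0$ such that every admissible $\psi$ with $\|\D[\psi]-f_0\|_{L^q}<\delta$ satisfies $\|\psi-\gamma_0\|_{L^1}\le\eps$. The same bound then holds for all weak solutions with $\|f-f_0\|_{L^q}<\delta$. After decreasing $\delta$, each such $f$ has $|\{f=0\}|<\eps_0(n)$, so weak solutions exist. As $f_0$ varies, these balls form an open dense subset of $\{f\in L^q:f\ge0\}$. By Baire's theorem, the intersection of these sets over $\eps=1,\frac12,\frac13,\dots$ is the required dense $G_\delta$.
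\end{proof}

\section{A discontinuous solution}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $m=4k$ and $\alpha=k-\frac32$, so that $k(m-2)-m=\alpha m$. Write the points of the upper hemisphere as $\theta=(x,y,1)/|(x,y,1)|$, with $x\in\R$ and $y\in\R^{n-1}$. Let $\theta_0$ be the pole. Take a smooth $\chi\ge0$, compactly supported in this hemisphere and equal to $1$ for $|x|,|y|\le10$. Set
\[
f=\chi\cdot(x-|y|^m)_+^{\alpha}+\delta\,|\theta-\theta_0|^{km}.
\]
Then $f\in C^{k-2}$, and $f$ vanishes only at $\theta_0$. Let $\gamma$ be any weak solution. The constants below do not depend on $\delta,\eps\in(0,1)$.

Given $\lambda>0$ and a function $v(y,\tau)$ with $v_\tau>0$, define $\psi$ at the points $(x,y)=(v(y,\tau),y)$ by
\begin{equation}\label{patch}
e^{\psi}\theta=\lambda\tau\,(v,y,1).
\end{equation}
This Euclidean hypersurface has the outer normal $(-1,v_y,v+\tau v_\tau-y\cdot v_y)$. Suppose that $y$, $v$, $v_y$ and $\tau v_\tau$ are bounded. Then $1/\omega$ is comparable to $\tau v_\tau$. Computing the second fundamental form in the frame $\tau^{-1}\partial_{y_i},\partial_\tau$ shows that the eigenvalues of $B_0[\psi]/\omega$ are those of
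\[
\mathcal A=\begin{pmatrix}v_{yy}&\tau v_{y\tau}\\ \tau v_{\tau y}&\tau^2v_{\tau\tau}+2\tau v_\tau\end{pmatrix},
\]
relative to an inner product uniformly equivalent to the standard one.

\emph{Step 1: lower bound.} On a small cap $\{\zeta>0\}$, where $\zeta=\langle\theta,\theta_1\rangle-\cos r$, consider $\psi=\log(\lambda\zeta)$ with $\lambda$ small. It satisfies $0<B[\psi]\le Cg/\zeta$, $\omega\ge c/\zeta$ and $\phi\le C\lambda\zeta$. So $\D[\psi]\le C\lambda$. By (P1), $\gamma$ is bounded below, uniformly in $\delta$, on compact subsets of $\{x>|y|^m,\ \chi>0\}$.

Now use \eqref{patch} with
\[
v=(2+\tau)(|y|^m+\eps)+(\tau-1)_+^m,\qquad|y|\le1,\quad0<\tau\le2 .
\]
Put $d=|y|+(\tau-1)_++\eps^{1/m}$. Then $|\mathcal A|+v_\tau\le Cd^{m-2}$, $v_\tau\ge cd^m$ and $f\ge cd^{\alpha m}$. For small $\lambda$ we have $\phi\le C\lambda\tau$, and so
\[
\D[\psi]=\phi^{n-k}\omega\,\sigma_k(B[\psi]/\omega)\le C\lambda\,d^{k(m-2)-m}<f .
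\]
The edges $|y|=1$ and $\tau=2$ lie in $\{x\ge|y|^m+1,\ \chi=1\}$, and $\psi\to-\infty$ as $\tau\to0$. By (P1), $\gamma\ge\psi$ for some $\lambda=\lambda_1\in(0,1)$ independent of $\delta$ and $\eps$. Looking near $y=0$, $\tau=1$ and letting $\eps\to0$, we get
\begin{equation}\label{sup}
\operatorname*{ess\,lim\,sup}_{\theta\to\theta_0}\gamma\ge\log\lambda_1 .
\end{equation}

\emph{Step 2: upper bound.} Let $\hat\gamma$ be the solution for a smooth $\hat f$ with $f<\hat f<f+\delta$. By Theorem \ref{T3}, $\gamma\le\hat\gamma$. A point $\theta_1$ of $\{x<|y|^m\}$ can be separated from the convex set $\{x\ge|y|^m\}$. So there is a unit vector $e$ with $\langle e,\theta_1\rangle>0$ and $\hat f\le C\delta$ on $\{\langle e,\theta\rangle>0\}$. The function $\psi=\log(\lambda/\langle e,\theta\rangle)$ has $B_0[\psi]=0$. By \eqref{gain}, $\D[\psi]\ge c(\lambda)>0$ on $\{\psi<0\}$. Since $\lambda$ is arbitrary, (P2) shows that $\hat\gamma\to-\infty$ as $\delta\to0$, uniformly on compact subsets of $\{x<|y|^m\}$.

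Now use \eqref{patch} with $\lambda=\lambda_1/2$, $s=(1-\tau)_+^2$ and the $C^2$ function
\[
v=\tfrac12|y|^m-\beta s^{m-6}(s^2-|y|^2)_+^3-\eps/\tau,\qquad|y|\le r,\quad1-r\le\tau\le1/\lambda .
\]
Then $v_\tau\ge\eps/\tau^2$, and the term $\eps/\tau$ does not contribute to $\mathcal A$. Put $d=|y|+s$. For small $\beta>0$, the eigenvalues of $v_{yy}$ are comparable to $d^{m-2}$. Indeed, the second term is strictly convex in $y$ for $|y|\le s/4$, and the Hessian of the first term dominates elsewhere. The other entries of $\mathcal A$ are $O(rs^{m-2})$.

Since $k\le n-1$, for small fixed $r$ it follows that $B_0[\psi]\in\cG_k$ and $\sigma_k(B_0[\psi]/\omega)\ge cd^{k(m-2)}$. By \eqref{gain}, on $\{\psi<0\}$ we have
\[
\D[\psi]\ge c\big(d^{k(m-2)}+\eps^{k-1}\big),\qquad\text{while}\quad f\le C\delta(d+\eps)^{km}.
\]
On the edge $\tau=1/\lambda$ we have $\psi\ge0$. The other edges lie in a fixed compact subset of $\{x<|y|^m\}$.

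Fix $\delta$ so small that, for all $\eps$, we have $\D[\psi]>2f$ on $\{\psi<0\}$ and $\hat\gamma<\psi$ on the edges. For each $\eps$, choose $\hat f$ so close to $f$ that $\hat f\le\D[\psi]$ on $\{\psi<0\}$. Then (P2) gives $\gamma\le\hat\gamma\le\psi$. Looking near $y=0$, $\tau=1$ and letting $\eps\to0$, we get
\[
\operatorname*{ess\,lim\,inf}_{\theta\to\theta_0}\gamma\le\log(\lambda_1/2).
\]
Together with \eqref{sup}, this proves the theorem.
\end{proof}

\end{document}
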